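\documentclass[aps,amssymb,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\tr{{\rm tr}}
\newcommand{\ds}[1]{#1\hspace{-0.5em}/}

\begin{document}
\title{Axial anomaly and nesting in the inhomogeneous chiral phase\\ at a finite number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roles of axial anomaly and nesting in the inhomogeneous chiral phase are determined beyond the mean-field approximation. We solve the anomaly-free two-flavor Nambu--Jona-Lasinio model in 1+1 dimensions at zero temperature, for every number of colors $N\ge2$. The model splits into a conformal isospin sector and an integrable $USp(2N)$ sector which carries the quark number. The lower critical field is exactly $N^{-1}\cot[\pi/(2N+2)]$ times the quark mass. From the Bethe ansatz equations we prove that the transition is continuous, that no further transition follows, and that the wave number $q$ stays strictly below the nesting value $2\mu$. The ratio $q/2\mu$ increases monotonically to one, with a deficit $1/[(N+1)\ln\mu]$ at high density. The decay exponent of the chiral correlations is obtained at all densities.
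\end{abstract}
\maketitle

\section{Introduction}

Dense quark matter may restore chiral symmetry by way of an inhomogeneous chiral phase (iCP), in which the quark condensate oscillates in space \cite{buballa}. The dual chiral density wave \cite{dcdw} and the real kink crystal (RKC) \cite{nickel} are the standard examples. Both have counterparts in 1+1 dimensions \cite{basar}, where the mechanism behind them can be examined in detail.

Yoshiike and Tatsumi \cite{yt} separated two mechanisms, axial anomaly and nesting, by comparing the one-flavor Nambu--Jona-Lasinio model (NJL$_2$) with its anomaly-free two-flavor version (2fNJL$_2$). They used a canonical duality transformation \cite{dual}, which turns the chemical potential $\mu$ into a magnetic field of strength $h=|\mu|$ acting on a superconductor. In the NJL$_2$ model the anomaly produces a Fulde--Ferrell (FF) state with $q=2h$ in an arbitrarily weak field. In the 2fNJL$_2$ model there is a lower critical field $h_{c1}$. It is about $0.68\Delta_0$ for the FF state \cite{ebert} and $2\Delta_0/\pi$ for the Larkin--Ovchinnikov (LO) state, the dual of RKC \cite{lo}, where $\Delta_0$ is the vacuum gap. Above it, nesting gives a wave number of order $2h$. Thies later included the isospin chemical potentials \cite{thiesiso}.

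These are mean-field results, valid for $N\to\infty$. At finite $N$ fluctuations destroy crystalline long-range order, and the comparison has to be made anew. The anomalous side is understood: Ciccone, Di Pietro and Serone showed that chiral spiral survives as quasi-long-range order \cite{cds}, and multiflavor models with a color-current interaction were bosonized in Ref.~\cite{lajer}. The work closest to ours concerns the $O(2N)$ Gross--Neveu (GN) model with discrete chiral symmetry. Melin, Sekiguchi, Wiegmann and Zarembo \cite{melin} found its threshold from the exact masses and solved its Bethe equations at large $N$ and numerically. Benini, Mamroud, Reis and Serone \cite{benini} treated a chemical potential acting on some of its fermions. These results do not carry over to the 2fNJL$_2$ model, which at finite $N$ has a different symmetry, spectrum and set of gapless modes. We know of no finite-$N$ solution of that model.

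We give such a solution here, at $T=0$ and for every $N\ge2$. Let $\Delta_0$ be the energy needed to create one quark in the vacuum. Our results are the following.
\begin{enumerate}
\item The lower critical field is
\beq
h_{c1}=\mu_c=\frac{\Delta_0}{N}\cot\frac{\pi}{2N+2}.
\label{muc}
\eeq
For three colors this is $(1+\sqrt2)\Delta_0/3\simeq0.805\Delta_0$. The transition is continuous.
\item For all $\mu>\mu_c$ the ground state is a single Fermi sea of baryons, and the grand potential is analytic in $\mu$. There is no upper critical field.
\item Nesting is never perfect. The ratio $q/2\mu$ increases strictly from $0$ to $1$, and
\beq
\frac{q}{2\mu}=1-\frac{1+o(1)}{(N+1)\ln(\mu/\Delta_0)}\qquad(\mu\to\infty).
\label{nest}
\eeq
\item Chiral correlations decay as $\cos(qx)/|x|^{\eta}$, with
\beq
\eta=\frac{3}{N+2}+\frac1{2N}\sqrt{\frac q\mu\frac{dq}{d\mu}} .
\label{eta}
\eeq
\end{enumerate}
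We rely on non-Abelian bosonization, on the published thermodynamic Bethe ansatz (TBA) stated in Sec.~III, and, for Eq.~(\ref{eta}), on Luttinger-liquid theory. These are standard tools of two-dimensional field theory, not constructive theorems. The properties of the TBA solution are proved in full, with no expansion in $1/N$.

In Sec.~II we identify the hidden symmetry and the place of the anomaly. In Sec.~III the problem is reduced to one integral equation, which is analyzed in Sec.~IV. Section V contains a summary, and two calculations are collected in the appendices.

\section{Axial anomaly at finite $N$}

\subsection{NJL$_2$ case}

We first recall the anomalous model. Let $c,c'=1,\dots,N$ be color indices, and let $R,L$ denote chiralities. A Fierz transformation gives
\beq
\frac G2\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\psi)^2\right]=-2G\,j_{R,cc'}\,j_{L,c'c},\qquad j_{cc'}=\psi^\dagger_c\psi_{c'} .
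\eeq
The currents generate $u(N)=u(1)\oplus su(N)$, and only the $su(N)$ part develops a gap. Quark number is the $u(1)$ part. It is carried by a free boson, and $\mu$ is removed by a shift of that boson linear in $x$. Hence $q\propto\mu$ and $h_{c1}=0$ for every $N$ \cite{cds}.

\subsection{2fNJL$_2$ case}

For $\psi=(u,d)$, with color contracted inside each bilinear, the Lagrangian is
\beq
{\cal L}=\bar\psi i\ds\partial\psi+\frac G2\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\bm\tau\psi)^2\right]+\mu\psi^\dagger\psi .
\label{lag}
\eeq
Introduce the flavor matrix $X_{\alpha\beta}=\psi^\dagger_{Rc\alpha}\psi_{Lc\beta}$. The square bracket equals $4[\tr XX^\dagger+\det X+\det X^\dagger]$. For each chirality define the isosinglets
\beq
j_{cc'}=u_c^\dagger u_{c'}+d_c^\dagger d_{c'},\qquad D_{cc'}=u_cd_{c'}+u_{c'}d_c .
\eeq
Reordering the fermions gives $\tr XX^\dagger=-j_{R,cc'}j_{L,c'c}$ and $\det X=\frac12D^\dagger_{R,cc'}D_{L,cc'}$.

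We now make a particle-hole transformation of the $d$ quark, $\Psi_R=(u_R,d_R^\dagger)$ and $\Psi_L=(u_L,-d_L^\dagger)$. The generators of $usp(2N)$ and their currents are
\beq
t=\begin{pmatrix}H&F\\F^\dagger&-H^T\end{pmatrix},\qquad
:\!\Psi^\dagger t\Psi\!:_{R,L}\;=H_{cc'}j_{cc'}\mp\frac12\left(F_{cc'}D^\dagger_{cc'}+{\rm h.c.}\right),
\eeq
with $H$ Hermitian and $F$ symmetric. Let $J^i$ be the currents for a basis with $\tr\,t^it^j=\delta^{ij}$. Since $\tr\,t^2=2\tr H^2+2\tr FF^\dagger$, the sum over this basis is
\beq
J_R^iJ_L^i=\frac12j_{R,cc'}j_{L,c'c}-\frac14\left(D^\dagger_{R,cc'}D_{L,cc'}+{\rm h.c.}\right).
\eeq
The interaction in Eq.~(\ref{lag}) is therefore exactly
\beq
{\cal L}_{\rm int}=-4G\,J^i_RJ^i_L .
\label{jj}
\eeq
The model has a hidden $USp(2N)$ symmetry, which commutes with $SU(2)_L\times SU(2)_R$. Equation (\ref{jj}) is the only Lorentz-invariant marginal interaction with these symmetries, and we define the quantum theory by preserving them.

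The $J^i$ form a current algebra of level one, and the isospin currents one of level $N$. Together they exhaust the free fermions:
\beq
\frac{N(2N+1)}{N+2}+\frac{3N}{N+2}=2N
\eeq
is the sum of their central charges. This conformal embedding is familiar from multicomponent cold atoms \cite{nonne}. The quark number ${\cal N}$ is the $usp(2N)$ charge with $H=1$, $F=0$. Thus
\beq
H_{\rm tot}=\Big[H_{USp(2N)_1}+4G\!\int\! dx\,J_R^iJ_L^i-\mu{\cal N}\Big]+H_{SU(2)_N},
\label{split}
\eeq
where the two terms commute. The selection rules which tie the two sectors together do not affect bulk quantities.

Equation (\ref{split}) is the finite-$N$ form of the distinction drawn in Ref.~\cite{yt}. Quark number now belongs to a simple algebra, all of which is gapped by the interaction, so there must be a threshold.

Isospin belongs to the conformal sector instead. For $\mu_{u,d}=\mu\pm\nu$, the rotation $\psi\to e^{i\nu\gamma_5\tau_3x}\psi$ removes $\nu$ and leaves every $J^i$ unchanged. Its only effects are an anomalous term $-N\nu^2/\pi$ in the grand potential and a chiral spiral factor with wave number exactly $2\nu$. The factorization found by Thies at large $N$ \cite{thiesiso} thus holds for every $N$. From now on $\nu=0$ and $\mu>0$.

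\section{Mapping onto the Bethe ansatz}

\subsection{Spectrum and TBA equations}

The bracket in Eq.~(\ref{split}) is the current-current perturbation of the level-one model for the algebra $C_N$. It is integrable, with a known factorized $S$ matrix \cite{smat}. There are $N$ multiplets. The highest weight of the $a$-th multiplet is the $a$-th fundamental weight, which has quark number $a$, and the masses are
\beq
m_a=\Delta_0\frac{\sin a\delta}{\sin\delta},\qquad \delta=\frac{\pi}{2N+2},\qquad a=1,\dots,N.
\label{mass}
\eeq
The highest state for $a=N$ contains one quark of each color. We call it the baryon and write $m_B=m_N=\Delta_0\cot\delta$. The mass per quark $m_a/a$ is smallest for the baryon, and $m_B/N$ is the value (\ref{muc}). As in Ref.~\cite{melin}, this suggests the threshold. A first-order transition at smaller $\mu$ will be excluded below.

We identify a convolution in the rapidity $\theta$ with its Fourier symbol, and use
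\beq
y=\delta\omega,\qquad z=e^{-2|y|},\qquad \sigma_{a,b}=\frac{\sinh ay}{\sinh by}\quad(0<a<b).
\eeq
Positive powers of $z$ are Lorentzian kernels of unit integral. The kernel
\beq
\sigma_{a,b}(\theta)=\frac1{2b\delta}\,\frac{\sin(\pi a/b)}{\cosh(\pi\theta/b\delta)+\cos(\pi a/b)}
\label{sig}
\eeq
is positive, has integral $a/b$, and decays as $e^{-2(N+1)|\theta|/b}$.

The TBA for this $S$ matrix was derived by Babichenko \cite{babi}. It is the $C_N$ $Y$-system of Kuniba and Nakanishi \cite{kn}. Write $Y^{(a)}_k=\exp(-e^a_k/T)$ for $1\le a\le N$ and $k\ge1$, and let $x^\pm=T\ln(1+e^{\pm x/T})$, which becomes $\max(\pm x,0)$ at $T=0$. The equations are
\begin{align}
e^a_k&=s_1*\left[(e^a_{k-1})^++(e^a_{k+1})^+-(e^{a-1}_k)^--(\tilde e^{\,a+1}_k)^-\right]\qquad(a<N),\label{tba1}\\
e^N_k&=s_2*\left[(e^N_{k-1})^++(e^N_{k+1})^+-(e^{N-1}_{2k-1})^--(e^{N-1}_{2k+1})^-\right]-s_3*(e^{N-1}_{2k})^-,\label{tba2}
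\end{align}
with $s_1=1/(2\cosh y)$, $s_2=1/(2\cosh2y)$ and $s_3=\cosh y/\cosh2y$. Here $\tilde e^{\,b}_k=e^b_k$ for $b<N$ and $\tilde e^N_k=e^N_{k/2}$. Terms with a zero or noninteger index are absent.

The massive nodes are $e^a_2$ for $a<N$, and $e^N_1$. They equal $-m_a\cosh\theta$ up to bounded terms, and all other nodes are bounded. The chemical potential enters in the usual way \cite{taka}, through its values on the simple roots: $e^a_k/k\to2\mu\,\delta_{aN}$ as $k\to\infty$. The grand potential $\Omega$, measured from the vacuum, is the sum of $-(m_a/2\pi)\int d\theta\,e^+\cosh\theta$ over the massive nodes.

\subsection{Reduction to the baryon sea}

At $T=0$ put $e^N_1=\varepsilon$, with $\varepsilon^+$ of compact support, and
\beq
e^a_2=-\sigma_{a,N}*\varepsilon^-,\quad e^a_{k\ne2}=0\quad(a<N),\qquad
e^N_k=2\mu(k-1)+z^{k-1}*\varepsilon^+\quad(k\ge2).
\label{ansatz}
\eeq
All kernels which act on the growing function $\varepsilon^-$ decay faster than $e^{-|\theta|}$ when $N\ge2$. By positivity of the kernels, $e^a_2<0$ and $e^N_{k\ge2}>0$.

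Equation (\ref{tba1}) then follows from $2\cosh y\sinh ay=\sinh(a-1)y+\sinh(a+1)y$. Equation (\ref{tba2}) for $k\ge2$ follows from $2\cosh2y=z+z^{-1}$. The remaining equation, for $k=1$, is
\beq
\frac1{1+z^2}*\varepsilon^+-{\cal D}*\varepsilon^-=\mu,\qquad
{\cal D}=1-s_3\sigma_{N-1,N}=\frac{\cosh(N+1)y\,\sinh y}{\cosh2y\,\sinh Ny}.
\label{last}
\eeq
Define
\beq
R=\frac{e^{2|y|}\sinh Ny}{2\sinh y\,\cosh(N+1)y}=\frac{1+z+\dots+z^{N-1}}{1+z^{N+1}},\qquad K=1-R.
\label{kernel}
\eeq
We have ${\cal D}R=1/(1+z^2)$, ${\cal D}*1=1/N$ and ${\cal D}*\cosh\theta=0$. Hence Eq.~(\ref{last}) holds if
\beq
\varepsilon(\theta)=N\mu-m_B\cosh\theta+K*\varepsilon^+(\theta).
\label{main}
\eeq
The asymptotic conditions hold as well, because $\sigma_{a,N}*\cosh\theta=(m_a/m_B)\cosh\theta$. Any such solution of Eq.~(\ref{main}) therefore solves the entire system, and
\beq
\Omega=-\frac{m_B}{2\pi}\int d\theta\,\varepsilon^+\cosh\theta .
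\eeq

The Bethe equations for the densities are linear. As usual \cite{taka}, the grand energy of any Bethe state is then $\Omega$ plus the densities of particles and holes, weighted by the moduli of their pseudo-energies. For example, baryons with density $\rho$ have hole density $\rho_h=(m_B/2\pi)\cosh\theta-R*\rho$, and Eq.~(\ref{main}) gives
\beq
\int d\theta\,(m_B\cosh\theta-N\mu)\rho=\Omega+\int d\theta\,(\varepsilon^-\rho+\varepsilon^+\rho_h)\ \ge\ \Omega .
\eeq
The ground state is obtained by filling the region $\varepsilon>0$ with baryons, provided that the resulting densities are positive.

For $N\mu\le m_B$, Eq.~(\ref{main}) is solved with $\varepsilon^+=0$. The vacuum is thus the ground state for all $\mu\le\mu_c$.

\section{Nesting for iCP}

\subsection{Positivity}

The kernel $K(\theta)$ changes sign for every $N\ge2$, so the usual iteration argument gives no information on the shape of the Fermi sea. We overcome this by the factorization
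\beq
R=\frac{1-P}{1-Q},\qquad P=e^{-N|y|}\sigma_{2,N+2},\qquad Q=\sigma_{N,N+2}.
\label{fact}
\eeq
It follows from the two identities
\beq
1-P=\frac{e^{2|y|}\sinh Ny}{\sinh(N+2)y},\qquad 1-Q=\frac{2\sinh y\cosh(N+1)y}{\sinh(N+2)y}.
\eeq
Both kernels are strictly positive, and their integrals $2/(N+2)$ and $N/(N+2)$ add up to one. Moreover, $Q$ decays faster than $e^{-|\theta|}$, and $Q*e^{\pm\theta}=e^{\pm\theta}$ because $\sin N\delta=\sin(N+2)\delta$.

Let $I=[-B,B]$, with indicator $1_I$ and complement $I^c$. For a source $g$, define $f_g$ on the whole real line by
\beq
f_g=g+K*(1_If_g).
\label{fg}
\eeq
Since $\frac12\le R\le N$, this equation has a unique solution. The difference $f_g-g$ is bounded. The solution is analytic in $B$, because $K(\theta)$ is analytic in a strip and the operator is invertible for every $B$.

\emph{The functions $Z=f_1$ and $f_{e^{\pm\theta}}$ are strictly positive everywhere.} To prove this, apply $1-Q$ to Eq.~(\ref{fg}) and use $(1-Q)K=P-Q$:
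\beq
f_g=(1-Q)*g+{\cal T}f_g,\qquad {\cal T}f=P*(1_If)+Q*(1_{I^c}f).
\label{pos}
\eeq
The operator ${\cal T}$ has a strictly positive kernel, and
\beq
{\cal T}1=1-P*1_{I^c}-Q*1_I\le1-\gamma,\qquad\gamma=\int d\theta\,\min(P,Q)>0 .
\eeq
For the three sources, $(1-Q)*g$ equals $2/(N+2)$ or zero, and $f_*=\inf f_g$ is finite. If $f_*<0$, Eq.~(\ref{pos}) would give $f_*\ge(1-\gamma)f_*$, which is impossible. So $f_g\ge0$, and then $f_g\ge{\cal T}f_g>0$. For $g=1$ the same equation gives bounds independent of $B$,
\beq
\frac2{N+2}\le Z\le\frac{2}{(N+2)\gamma}.
\label{zb}
\eeq

\subsection{Ground state above the lower critical field}

Consider the boundary values
\beq
\xi=Z(B),\qquad C=f_{\cosh}(B),\qquad S=f_{\sinh}(B).
\eeq
They obey differential equations in $B$ of a known type \cite{ode}, derived in Appendix A:
\beq
\xi'=A\xi,\qquad C'=S+AC,\qquad S'=C-AS .
\label{ode}
\eeq
Here $A(B)$ is bounded, and $\xi=C=1$, $S=0$ at $B=0$. Positivity gives $\xi>0$ and $C\pm S>0$. From $(S\xi)'=C\xi$ we then get $S>0$ for $B>0$, so that
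\beq
0<v\equiv S/C<1 .
\label{v}
\eeq

Now set
\beq
\mu(B)=\frac{m_BC}{N\xi},\qquad \varepsilon(\theta;B)=N\mu(B)Z(\theta)-m_Bf_{\cosh}(\theta).
\label{sol}
\eeq
This function vanishes at $\theta=\pm B$ and satisfies Eq.~(\ref{main}) with $\varepsilon^+$ replaced by $1_I\varepsilon$. It remains to check its sign. Equation (\ref{ode}) gives $\mu'=v\mu>0$. Because $\varepsilon(\pm B)=0$, moving the end points does not contribute to $\partial_B\varepsilon$ [see Eq.~(\ref{dB})], and $\partial_B\varepsilon=N\mu'Z$. Integrating from the point $B=|\theta|$, where $\varepsilon$ vanishes, we obtain
\beq
\varepsilon(\theta;B)=N\int_{|\theta|}^Bdb\,\mu'(b)\,Z(\theta;b).
\label{rep}
\eeq
Thus $\varepsilon>0$ for $|\theta|<B$ and $\varepsilon<0$ for $|\theta|>B$, and Eq.~(\ref{main}) is solved.

The baryon density inside $I$ and the hole density outside are both $(m_B/2\pi)f_{\cosh}$, which is positive. The hole densities of the other nodes are convolutions of these with the positive kernels of Eq.~(\ref{ansatz}).

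The function $\mu(B)$ is analytic, has positive derivative for $B>0$, and starts at $\mu(0)=m_B/N$. It tends to infinity, as shown in the next subsection. So every $\mu>\mu_c$ corresponds to exactly one $B$, and $\Omega(\mu)$ is analytic there. No second Fermi sea opens and no other species condenses.

\subsection{Wave number and nesting}

The baryon density $n_B=(m_B/2\pi)\int_If_{\cosh}\,d\theta$ obeys $n_B'=m_BC\xi/\pi$ (Appendix A). The wave number of the modulation is $q=\pi n_B$, as explained in Sec.~IV\,D. Therefore
\beq
q=m_BS\xi,\qquad \frac{d\ln\mu}{dB}=v,\qquad\frac{d\ln q}{dB}=\frac1v .
\label{eos}
\eeq
In particular $v^2=d\ln\mu/d\ln n_B$. So $v$ is the sound velocity, and Eq.~(\ref{v}) shows that it is always less than the speed of light.

Near $B=0$, Eq.~(\ref{ode}) gives $N\mu=m_B[1+B^2/2+O(B^3)]$ and $q=m_B[B+O(B^2)]$. Hence
\beq
q\simeq\sqrt{N^2\mu^2-m_B^2}\qquad(\mu\to\mu_c+0).
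\eeq
The transition is continuous and occurs at the field (\ref{muc}). This establishes results 1 and 2.

The nesting ratio satisfies
\beq
r\equiv\frac q{2\mu}=\frac N2\xi^2v,\qquad \frac{d\ln r}{dB}=\frac1v-v>0 .
\label{ratio}
\eeq
It is therefore strictly increasing. To find its limit we use $W(B)=\int_IZ\,d\theta$. We have $W'=2\xi^2=4r/(Nv)$, and the expansion of $W$ derived in Appendix B becomes
\beq
\int_0^Bdb\,\frac rv=B-\frac{\ln B}{N+1}+{\rm const}+o(1).
\label{sum}
\eeq
If $r$ exceeded one anywhere, the left side would grow with a slope larger than one, since $r$ increases and $v<1$. Thus $r\le1$, and strict monotonicity gives
\beq
q<2\mu\quad\mbox{for all }\mu>\mu_c .
\eeq

Since $r$ is bounded, Eq.~(\ref{ratio}) shows that $1/v-v$ is integrable at infinity. So are the smaller positive quantities $1-v$ and $1/v-1$. Equations (\ref{eos}) and (\ref{sum}) then give
\beq
\ln\frac{\mu}{\Delta_0}=B+{\rm const}+o(1),\qquad \int_0^Bdb\,(1-r)=\frac{\ln B}{N+1}+{\rm const}+o(1).
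\label{two}
\eeq
For any $\ell>1$, monotonicity of $r$ implies
\beq
(\ell-1)B\,[1-r(\ell B)]\le\int_B^{\ell B}db\,(1-r)\le(\ell-1)B\,[1-r(B)].
\eeq
The middle term tends to $\ln\ell/(N+1)$. Taking $B\to\infty$ and then $\ell\to1$, we find $B(1-r)\to1/(N+1)$. This proves Eq.~(\ref{nest}) and result 3.

The derivative $v'=1-v^2-2Av$ is bounded and $1-v$ is integrable. Hence also $v\to1$ and $\xi^2\to2/N$.

Although nesting is imperfect, it keeps the colored excitations gapped at every density. Their dressed energies $E_a=\sigma_{a,N}*\varepsilon^-$, $a<N$, are strictly positive. Appendix B shows that
\beq
\min_\theta E_a(\theta)\asymp\Delta_0\left(\frac{\Delta_0}{\mu}\right)^{1+2/N}\qquad(\mu\to\infty),
\label{gap}
\eeq
where $\asymp$ means that the ratio lies between positive constants depending only on $N$. This is the symplectic counterpart of the scale $\Lambda_{\rm c}$ of Ref.~\cite{benini}.

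\subsection{Chiral correlations}

The chemical potential breaks $USp(2N)$ to $U(N)$. In terms of $U(1)\times SU(N)_2\times SU(2)_N$, bosonization \cite{affleck} gives
\beq
X_{\alpha\beta}\propto e^{-i\varphi}\,(\tr\,U)\,{\cal G}_{\alpha\beta},\qquad\psi^\dagger\psi=\frac N\pi\partial_x\varphi ,
\eeq
where $U$ and ${\cal G}$ are the color and isospin matrix fields. The quark density is $Nn_B$, so $\langle\partial_x\varphi\rangle=\pi n_B$. This is the relation $q=\pi n_B$ used above.

The color sector is gapped, and at long distances we replace $\tr\,U$ by a constant, which we do not compute. Since ${\cal G}\in SU(2)$, the four components $(\bar\psi\psi,\bar\psi i\gamma_5\bm\tau\psi)$ become the unit four-vector of ${\cal G}$ times one real factor $\cos(\varphi+{\rm const})$. This factor changes sign across each baryon. The state is thus a quantum version of RKC, or of the LO state in the dual language.

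The field $\varphi$ describes a Luttinger liquid \cite{haldane} with baryon density $\partial_x\varphi/\pi$. Equations (\ref{sol}) and (\ref{eos}) give its compressibility, $dn_B/d(N\mu)=\xi^2/(\pi v)$. Its Luttinger parameter is therefore $\xi^2$, and $e^{i\varphi}$ has dimension $\xi^2/4$. The field ${\cal G}$ has dimension $3/[2(N+2)]$, independently of $\mu$ by Eq.~(\ref{split}). Hence
\beq
\langle\bar\psi\psi(x)\,\bar\psi\psi(0)\rangle\propto\frac{\cos qx}{|x|^\eta},\qquad\eta=\frac3{N+2}+\frac{\xi^2}2 .
\eeq
From Eqs.~(\ref{eos}) and (\ref{ratio}) we have $\xi^2=q/(N\mu v)$ and $dq/d\mu=q/(\mu v^2)$, which gives Eq.~(\ref{eta}). The exponent is $3/(N+2)+1/2$ just above the threshold and tends to $3/(N+2)+1/N$ at high density.

\subsection{Comparison with known limits}

Three independent checks test the input of Sec.~III.

First, for $N=2$ we have $USp(4)\simeq SO(5)$, and the massive sector is the $O(5)$ GN model, with the baryon as its vector fermion. Equation (\ref{kernel}) gives $R=(1+e^{-\pi|\omega|/3})/(1+e^{-\pi|\omega|})$, which is the known kernel of that model \cite{fnw}.

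Second, at high density we may use perturbation theory in $\lambda=2G/\pi$. At one loop $1/\lambda=(N+1)\ln(\mu/\Delta_0)$, where $N+1$ is the dual Coxeter number. For quark density $n$, the free energy density is $\pi n^2/4N$, and the first-order term from Eq.~(\ref{jj}) is $Gn^2/2N$. Thus $\mu=\pi n(1+\lambda)/2N$ and $q/2\mu\simeq1-\lambda$, in agreement with Eq.~(\ref{nest}). Below the scale $\mu$ only the $su(N)$ currents run, starting from the coupling $\lambda/2$. They generate the scale $\mu e^{-2/(N\lambda)}$, in agreement with Eq.~(\ref{gap}).

Third, for $N\to\infty$ we have $R/N\to\tanh(\pi\omega/2)/(\pi\omega)$ and $m_B/N\to2\Delta_0/\pi$. On the interval $I$, Eq.~(\ref{main}) then becomes the large-$N$ equation solved in Ref.~\cite{melin}. In terms of complete elliptic integrals, its solution is
\beq
\mu=\frac{2\Delta_0{\bf E}(k)}{\pi k},\qquad q=\frac{\pi\Delta_0}{k{\bf K}(k)},\qquad k=\frac1{\cosh B}.
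\eeq
This is the mean-field LO state. It gives $1-q/2\mu\simeq(\Delta_0/\mu)^4/32$ at high density. At any finite $N$, Eq.~(\ref{nest}) replaces this power by an inverse logarithm, so the mean-field approximation greatly overestimates how quickly perfect nesting is approached.

\section{Summary and concluding remarks}

We have extended the comparison between anomaly and nesting of Ref.~\cite{yt} to every number of colors $N\ge2$. A charge carried by the conformal sector, such as quark number in the NJL$_2$ model or isospin in the 2fNJL$_2$ model, produces a modulation with no threshold and with a wave number linear in its chemical potential.

Quark number in the 2fNJL$_2$ model belongs instead to a gapped $USp(2N)$ sector. Its threshold is given by Eq.~(\ref{muc}), which reduces to the LO value $2\Delta_0/\pi$ as $N\to\infty$. No first-order transition of the kind found with the FF ansatz occurs. Above the threshold there is a single phase with quasi-long-range crystalline order, in which $q/2\mu$ rises strictly toward one and never reaches it.

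The step which makes the analysis possible at all densities is the factorization (\ref{fact}). It turns a Bethe equation with a sign-changing kernel into one which obeys a minimum principle, and it may be useful for other models.

We have worked at $T=0$ and in the chiral limit. Finite temperature is described by Eqs.~(\ref{tba1}) and (\ref{tba2}), but we have not analyzed that case. A current quark mass couples the two sectors of Eq.~(\ref{split}) and requires other methods.

\appendix
\section{Equations for the boundary values}

Let $L_\pm$ be the solutions of Eq.~(\ref{fg}) with the sources $K(\theta\mp B)$. Differentiating Eq.~(\ref{fg}) with respect to $B$ gives
\beq
\partial_Bf_g=f_g(B)L_++f_g(-B)L_- .
\label{dB}
\eeq
Differentiating with respect to $\theta$ and integrating by parts gives
\beq
\partial_\theta f_g=f_{g'}-f_g(B)L_++f_g(-B)L_- .
\eeq
We add the two equations at $\theta=B$ and obtain
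\beq
\frac{d}{dB}f_g(B)=f_{g'}(B)+Af_g(-B),\qquad A=2L_-(B).
\eeq
The choices $g=1$, $\cosh\theta$ and $\sinh\theta$ yield Eq.~(\ref{ode}). The restriction of $R$ to $L^2(I)$ has an inverse of norm at most two. Hence $|A|\le2\|K\|_\infty+4\|K\|_2^2$, uniformly in $B$.

That inverse is symmetric, so $\int_IL_\pm\,d\theta=\int_IZ(\theta)K(\theta\mp B)\,d\theta=\xi-1$. For an even source, Eq.~(\ref{dB}) then gives
\beq
\frac d{dB}\int_Id\theta\,f_g=2f_g(B)+2f_g(B)(\xi-1)=2\xi f_g(B).
\eeq
In particular $W'=2\xi^2$ and $n_B'=m_BC\xi/\pi$.

\section{High-density limit}

Write $V=R^{-1}=1-\kappa$. The symbol of $\kappa$ is even and is smooth on $[0,\infty)$, with exponentially decaying derivatives. Two integrations by parts give $|\kappa(\theta)|\le{\rm const}/(1+\theta^2)$.

We decompose $L^2(\mathbb R)$ into $L^2(I)\oplus L^2(I^c)$. The block-inverse formula gives
\beq
W=\langle1_I,(R_{II})^{-1}1_I\rangle=\langle1_I,V1_I\rangle-\langle\Gamma,(V_{I^cI^c})^{-1}\Gamma\rangle,\qquad\Gamma=(V1_I)|_{I^c}.
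\label{schur}
\eeq
At $\theta=\pm(B+t)$ with $t>0$, we have $\Gamma=-\int_t^{t+2B}\kappa$. This converges in $L^2(0,\infty)$ as $B\to\infty$. In the variable $t$, the blocks of $V_{I^cI^c}$ on each half-line are independent of $B$ and invertible. The block which connects the two half-lines has norm at most $\int_{2B}^\infty|\kappa|$, which tends to zero. The last term of Eq.~(\ref{schur}) therefore tends to a constant.

For the first term we use $V(\omega)=(2/N)(1-2\delta|\omega|)+O(\omega^2)$, together with $\int_0^1d\omega\,\sin^2(B\omega)/\omega=\frac12\ln B+{\rm const}+o(1)$. The Riemann--Lebesgue lemma controls the remainder, and
\beq
\langle1_I,V1_I\rangle=\frac4\pi\int_0^\infty d\omega\,\frac{\sin^2B\omega}{\omega^2}V(\omega)=\frac4N\left[B-\frac{\ln B}{N+1}\right]+{\rm const}+o(1).
\eeq
This proves Eq.~(\ref{sum}).

We finally derive Eq.~(\ref{gap}), setting $\Delta_0=1$. By Eq.~(\ref{two}) and $v\to1$, we have $\mu'(b)\asymp e^b$ for $b\ge1$. Equations (\ref{zb}) and (\ref{rep}) then give $\varepsilon^-(\theta)\asymp e^{|\theta|}-e^B$ for $|\theta|>B\ge1$. By Eq.~(\ref{sig}), $\sigma_{a,N}(\theta)\asymp e^{-p|\theta|}$ with $p=2+2/N$. Hence
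\beq
E_a(\theta)\asymp\int_{|\theta'|>B}d\theta'\,e^{-p|\theta-\theta'|}\left(e^{|\theta'|}-e^B\right).
\eeq
At $\theta=0$ this is of order $e^{(1-p)B}$. For $0\le\theta\le B$, the region $\theta'>B$ alone contributes a term of order $e^{p\theta}e^{(1-p)B}$. For $\theta>B$, the region $\theta'>\theta+1$ contributes a term of order $e^\theta$. Since $E_a$ is even, its minimum is of order $e^{(1-p)B}\asymp\mu^{-1-2/N}$.

\begin{thebibliography}{99}
\bibitem{buballa} M. Buballa and S. Carignano, Prog. Part. Nucl. Phys. {\bf 81}, 39 (2015).
\bibitem{dcdw} E. Nakano and T. Tatsumi, Phys. Rev. D {\bf 71}, 114006 (2005).
\bibitem{nickel} D. Nickel, Phys. Rev. D {\bf 80}, 074025 (2009).
\bibitem{basar} G. Ba\c{s}ar, G. V. Dunne and M. Thies, Phys. Rev. D {\bf 79}, 105012 (2009).
\bibitem{yt} R. Yoshiike and T. Tatsumi, arXiv:1711.11425.
\bibitem{dual} M. Thies, Phys. Rev. D {\bf 68}, 047703 (2003).
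\bibitem{ebert} D. Ebert {\it et al.}, arXiv:1102.4079.
\bibitem{lo} K. Machida and H. Nakanishi, Phys. Rev. B {\bf 30}, 122 (1984); M. Thies and K. Urlichs, Phys. Rev. D {\bf 67}, 125015 (2003).
\bibitem{thiesiso} M. Thies, arXiv:1911.11439.
\bibitem{cds} R. Ciccone, L. Di Pietro and M. Serone, Phys. Rev. Lett. {\bf 129}, 071603 (2022); JHEP {\bf 02}, 211 (2024).
\bibitem{lajer} M. Lajer, R. M. Konik, R. D. Pisarski and A. M. Tsvelik, arXiv:2112.10238.
\bibitem{melin} V. Melin, Y. Sekiguchi, P. Wiegmann and K. Zarembo, arXiv:2404.07307.
\bibitem{benini} F. Benini, O. Mamroud, T. Reis and M. Serone, arXiv:2605.05307.
\bibitem{nonne} H. Nonne, P. Lecheminant, S. Capponi, G. Roux and E. Boulat, Phys. Rev. B {\bf 84}, 125123 (2011).
\bibitem{smat} C. Ahn, D. Bernard and A. LeClair, Nucl. Phys. B {\bf 346}, 409 (1990); T. J. Hollowood, Nucl. Phys. B {\bf 414}, 379 (1994).
\bibitem{babi} A. Babichenko, Nucl. Phys. B {\bf 697}, 481 (2004), arXiv:hep-th/0402164.
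\bibitem{kn} A. Kuniba and T. Nakanishi, Mod. Phys. Lett. A {\bf 7}, 3487 (1992); A. Kuniba, T. Nakanishi and J. Suzuki, J. Phys. A {\bf 44}, 103001 (2011).
\bibitem{taka} M. Takahashi, {\it Thermodynamics of One-Dimensional Solvable Models} (Cambridge University Press, 1999).
\bibitem{ode} Z. Ristivojevic, Phys. Rev. A {\bf 106}, 062216 (2022); Z. Bajnok {\it et al.}, arXiv:2501.16435.
\bibitem{affleck} I. Affleck, Nucl. Phys. B {\bf 265}, 448 (1986).
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 47}, 1840 (1981).
\bibitem{fnw} P. Forg\'acs, F. Niedermayer and P. Weisz, Nucl. Phys. B {\bf 367}, 123 (1991).
\end{thebibliography}

\end{document}
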